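\documentclass[fontsize=11pt, headings=normal, paper=a4, fleqn, numbers=noenddot]{scrartcl}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\setkomafont{sectioning}{\normalcolor\bfseries}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\uod}{\mathrm{od}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hilb}{\mathscr{H}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{On a Short Construction of Pseudorelativistic Nelson Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

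\begin{document}
\maketitle

\begin{abstract}
Interior-boundary conditions give an explicit formula, free of ultraviolet cutoffs, for the Hamiltonian of scalar particles coupled linearly to a massive boson field. J.~Schmidt proved that this formula defines a semibounded self-adjoint operator for a class of models containing those of Eckmann and Gross. We give a short, self-contained proof of his theorem. It rests on the convergence of one elementary integral and on one weighted Cauchy--Schwarz inequality. No rearrangement inequality, scaling argument or case distinction in the exponents is needed. When the boson dispersion grows more slowly than that of the particles, the proof also admits more singular interactions than the original theorem.
\end{abstract}

\section{Introduction}

In the article \cite{Sch19a}, J.~Schmidt described the domain and the action of a class of ultraviolet-divergent Hamiltonians by means of abstract interior-boundary conditions (IBCs). His construction extends joint work with J.~Lampart \cite{LS19} on the Nelson model \cite{Nel64} to nucleons with relativistic kinematics. The purpose of this note is to prove the main theorem of \cite{Sch19a}, in its full generality, by a much shorter argument.

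The models describe $M$ nucleons and a variable number of bosons in $\R^d$. In momentum representation the Hilbert space is
\begin{align*}
\hilb=\bigoplus_{n=0}^\infty \hilb^{(n)},\qquad \hilb^{(n)}=L^2(\R^{dM})\otimes L^2_{\mathrm{sym}}(\R^{dn}).
\end{align*}
We write $P=(p_1,\dots,p_M)$ for the nucleon momenta and $K$ for the list of boson momenta. The list $\hat K_j$ is $K$ without $k_j$, and $P+e_ik$ is $P$ with $p_i$ replaced by $p_i+k$. The boson number is $N$, and the free operator is multiplication by
\begin{align*}
L(P,K)=\sum_i\Theta(p_i)+\sum_j\omega(k_j).
\end{align*}
Given form factors $v^i_p(k)$, the annihilation operator vanishes on $\hilb^{(0)}$ and acts on $\Phi\in\hilb^{(n+1)}$ by
\begin{align}\label{eq:a}
a(V)\Phi(P,\hat K_{n+1})=\sqrt{n+1}\sum_{\ell=1}^M\int_{\R^d}\overline{v^\ell_{p_\ell-k_{n+1}}(k_{n+1})}\,\Phi(P-e_\ell k_{n+1},K)\,\ud k_{n+1}.
\end{align}
One wants to give a meaning to $L+a(V)+a^*(V)$ although $v^i_p\notin L^2(\R^d)$. The two motivating examples have $\Theta(p)=\sqrt{p^2+\mu^2}$ and $\omega(k)=\sqrt{k^2+1}$:
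\begin{itemize}
\item Eckmann's model \cite{Eck70}, where $d=3$, $\mu>0$ and $v_p(k)=(\Theta(p)\Theta(p+k)\omega(k))^{-1/2}$;
\item Gross' model \cite{Gro73} with $d=2$, where $\mu\geq0$ and $v_p(k)=\omega(k)^{-1/2}$. It was renormalised by Sloan \cite{Slo74}.
\end{itemize}

The IBC approach goes back to Teufel and Tumulka \cite{TT15}. In the form given to it in \cite{LS19}, it starts from $G=-(a(V)L^{-1})^*$ and the formal identity
\begin{align*}
L+a(V)+a^*(V)=(1-G)^*L(1-G)+a(V)G.
\end{align*}
The first term on the right is self-adjoint as soon as $G$ and $(1-G)^{-1}$ are bounded. The second contains a divergent integral, and subtracting the divergence leaves an explicit operator $T$. The difficulty is to show that $T$ is a small perturbation of the first term, with enough control of the boson number.

In \cite{Sch19a} this is done with a scaling lemma based on the Hardy--Littlewood rearrangement inequality. The lemma yields a family of bounds for $G$, a bound for the terms of $T$ in which a boson passes between two nucleons, and a further family of bounds for the terms that exchange two bosons. If $\omega$ and $\Theta$ grow at different rates, an appendix matches the two families by a choice of exponents in three cases.

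Several later works treat subclasses of these models. Schmidt \cite{Sch19b} allowed massless bosons, for one nonrelativistic nucleon in $d=3$. The shortest earlier argument known to us is Lampart's \cite[Thm.~2.1, App.~A]{Lam20}. It concerns the Nelson model itself at fixed total momentum, and it still uses rearrangement, together with the mapping properties of $G$ on $D(\ud\Gamma(\omega)^{1/2})$. In \cite{Lam22}, an iterated construction reaches all subcritical interactions for one nucleon when $\Theta$ and $\omega$ have the same growth; Remark~1.3 there points to the families of bounds that unequal growth would require. Posilicano \cite{Pos20,Pos23} obtained resolvent formulas in an abstract framework, referring to \cite{LS19} for the properties of $T$ in the Nelson model.

Let us describe the simplification. The creation operator is a sum over \emph{channels} $(i,j)$, in which nucleon $i$ emits boson $j$. We give each channel a weight that depends only on $\min(\abs{p_i},\abs{k_j})$. Two distinct channels differ in the nucleon or in the boson, so at least one momentum of the second is untouched by the first. Thanks to the minimum we need not know which one: in either case the weight of the second channel is controlled by the free energy \emph{before} the emission in the first. All off-diagonal terms of $T$ can therefore be estimated together, by the same inequality that bounds $G$.

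The operators $G$ and $T$, the Neumann series for $(1-G)^{-1}$ and the final perturbation argument are those of \cite{LS19,Sch19a}. So is the idea of a Cauchy--Schwarz inequality with momentum-dependent weights, which these papers trace to work on point interactions \cite{CDF15,MS17}. Our contribution is the choice of weight and the resulting Lemma~\ref{lem:channels}. Apart from standard integration and Hilbert space theory, the only result we use without proof is the Kato--Rellich theorem.

\section{Assumptions and Theorem}

Fix $d,M\in\N$, $\alpha\in[0,d/2)$ and $0<\beta\leq\gamma$, and put $\D:=d-2\alpha-\gamma$.

\begin{cond}\label{cond}\
\begin{enumerate}[label=\alph*),ref=\ref{cond}~\alph*)]
\item\label{cond:a} The functions $\Theta,\omega\in L^1_{\mathrm{loc}}(\R^d)$ satisfy $\Theta(p)\geq\abs p^\gamma$ and $\omega(k)\geq(1+k^2)^{\beta/2}$. The form factors are measurable in $(p,k)$ and, for some $c>0$ and all $i,p,k$,
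\begin{align*}
v^i_{p-k}(k)=v^i_p(-k),\qquad \abs{v^i_p(k)}\leq c\abs k^{-\alpha}.
\end{align*}
\item\label{cond:b} For every $\eps>0$ there is $C_\eps$ such that, for all $i$ and $p$,
\begin{align*}
\int_{\R^d}\frac{\abs{v^i_p(-k)}^2\,\abs{\Theta(k)-\Theta(p-k)}}{(\Theta(p-k)+\omega(k))(\Theta(k)+\omega(k))}\,\ud k\leq C_\eps\big(\abs p^{\D+\gamma\eps}+1\big).
\end{align*}
\item\label{cond:c} $0\leq\D<\beta/3$.
\end{enumerate}
\end{cond}

Parts a) and b) are the hypotheses of \cite[Cond.~2.1]{Sch19a}. In place of c), that paper assumes $0\leq\D<\gamma\beta^2/(\beta^2+2\gamma^2)$. Since $\beta^2+2\gamma^2-3\beta\gamma=(\gamma-\beta)(2\gamma-\beta)\geq0$, we have
\begin{align*}
\frac{\gamma\beta^2}{\beta^2+2\gamma^2}\leq\frac\beta3,
\end{align*}
with equality only for $\beta=\gamma$. The following theorem therefore contains \cite[Thm.~2.2]{Sch19a}. As there, $T$ comes in two variants $T^\nu$, which correspond to two choices of the counter term. They are defined in \eqref{eq:Td}--\eqref{eq:T} below.

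\begin{thm}\label{thm:main}
Under Condition~\ref{cond}, the operator $G:=-(a(V)L^{-1})^*$ is bounded and
\begin{align*}
D(H):=\{\psi\in\hilb \mid (1-G)\psi\in D(L)\}
\end{align*}
is a dense subspace of $\hilb$. For $\nu=1,2$, the operator $T^\nu$ is defined and symmetric on $D(H)$, and
\begin{align*}
H^\nu:=(1-G)^*L(1-G)+T^\nu
\end{align*}
with domain $D(H)$ is self-adjoint and bounded from below.
\end{thm}

Here $a(V)L^{-1}$ is zero on $\hilb^{(0)}$, and $L\geq N\geq1$ on all other sectors. The models of Eckmann and Gross satisfy the hypotheses with $\beta=\gamma=1$ and $\D=0$, see \cite[Sect.~4]{Sch19a}.

For $\gamma=2$, the threshold $\beta/3$ already appears in \cite[Rem.~2.2]{Lam20}, as an additional hypothesis that makes the diagonal part of $T$ bounded on the range of $G$. We do not claim that it is optimal, and in their more special settings \cite{Sch19b} and \cite{Lam22} go beyond it. The further results of \cite{Sch19a}, on the removal of cutoffs and the regularity of domain vectors, are not revisited here.

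\section{Construction of the Hamiltonian}

Put $b:=\beta/\gamma\in(0,1]$. By Condition~\ref{cond:c} we can fix a number $s$ with $\D/\gamma<s<b/3$. Set
\begin{align}\label{eq:exponents}
\eta:=s+\frac{1-b}2,\qquad \kappa:=\frac{b-3s}2,\qquad W:=(N+1)^{1/2}(L+1)^\eta .
\end{align}
Then $\kappa>0$, $0<s\leq\eta$ and $\eta+\kappa=(1-s)/2$; in particular $\eta<1/2$. We will show that $T^\nu$ is bounded relative to the multiplication operator $W$, and that $W$ is infinitesimally bounded relative to $(1-G)^*L(1-G)$. Constants $C$ may depend on the model and on $s$, but never on the boson number $n$.

\subsection{The domain of the Hamiltonian}

Our weight is the function
\begin{align*}
\rho(p,k):=\max\big(1,\min(\abs p,\abs k)\big)^\gamma .
\end{align*}
By Condition~\ref{cond:a}, and because $\omega\geq1$ and $b\leq1$, it satisfies
\begin{align}\label{eq:rho}
\rho(p,k)^b\leq\omega(k),\qquad \rho(p,k)^b\leq\rho(p,k)\leq\Theta(p)+1\leq\Theta(p)+\omega(k).
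\end{align}
The next lemma contains the only integral we have to estimate.

\begin{lem}\label{lem:integral}
There is $C_0<\infty$ such that, for all $i$ and $p$,
\begin{align*}
\int_{\R^d}\abs{v^i_{p-k}(k)}^2\rho(p-k,k)^{-1-s}\,\ud k\leq C_0 .
\end{align*}
\end{lem}
\begin{proof}
Let $h(r):=r^{-2\alpha}\max(1,r)^{-\gamma(1+s)}$. The integrand is at most
\begin{align*}
c^2h\big(\min(\abs{p-k},\abs k)\big)\leq c^2h(\abs{p-k})+c^2h(\abs k).
\end{align*}
Both terms have the same integral. It is finite because $2\alpha<d<2\alpha+\gamma(1+s)$.
\end{proof}

From now on $K=(k_1,\dots,k_{n+1})$. A \emph{channel} is a pair $\sigma=(i,j)$ with $1\leq i\leq M$ and $1\leq j\leq n+1$. For $\psi\in\hilb^{(n)}$ we define the following functions of $(P,K)$:
\begin{align*}
&\psi_\sigma:=v^i_{p_i}(k_j)\,\psi(P+e_ik_j,\hat K_j),\qquad L_\sigma:=L(P+e_ik_j,\hat K_j),\qquad \rho_\sigma:=\rho(p_i,k_j),\\
&\psi^\sharp:=\Big(\frac1{n+1}\sum_\sigma\rho_\sigma^{-1-s}\abs{\psi_\sigma}^2\Big)^{1/2}.
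\end{align*}
Formally, $a^*(V)\psi=(n+1)^{-1/2}\sum_\sigma\psi_\sigma$. In pointwise statements about functions of $(P,K)$, the letter $L$ stands for $L(P,K)$, so that $L\geq n+1$.

\begin{lem}\label{lem:channels}
For $\psi\in\hilb^{(n)}$ we have $\norm{\psi^\sharp}_{L^2}^2\leq MC_0\norm\psi^2$. Moreover, almost everywhere and for every channel $\sigma$,
\begin{align}
\sum_\tau\abs{\psi_\tau}&\leq\sqrt M\,(n+1)\,L^{(1+s)/2}\,\psi^\sharp,\label{eq:A}\\
\sum_\tau\abs{\psi_\tau}&\leq\sqrt{M(n+1)}\,L^{1-(b-s)/2}\,\psi^\sharp,\label{eq:B}\\
\sum_{\tau\neq\sigma}\abs{\psi_\tau}&\leq\sqrt{M(n+1)}\,L^{(1-s)/2}(L_\sigma+1)^\eta\,\psi^\sharp.\label{eq:C}
\end{align}
\end{lem}
\begin{proof}
Substitute $p_i\to p_i-k_j$ and integrate over $k_j$ first. Lemma~\ref{lem:integral} gives $\int\rho_\sigma^{-1-s}\abs{\psi_\sigma}^2\leq C_0\norm\psi^2$ for each of the $M(n+1)$ channels, which is the first claim.

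For any set $S$ of channels, the Cauchy--Schwarz inequality yields
\begin{align}\label{eq:CS}
\sum_{\tau\in S}\abs{\psi_\tau}\leq\sqrt{n+1}\,\Big(\sum_{\tau\in S}\rho_\tau^{1+s}\Big)^{1/2}\psi^\sharp .
\end{align}
By \eqref{eq:rho} we have $\rho_\tau\leq L$, which proves \eqref{eq:A}. We also have $\sum_\tau\rho_\tau^b\leq ML$. Together with $\rho_\tau^{1+s}\leq L^{1+s-b}\rho_\tau^b$, this proves \eqref{eq:B}.

Now omit $\sigma=(i,j)$. For $\tau=(\ell,m)\neq\sigma$, use $\rho_\tau^b\leq\omega(k_m)$ if $m\neq j$. Otherwise $\ell\neq i$, and we use $\rho_\tau^b\leq\Theta(p_\ell)+1$. Thus
\begin{align*}
\sum_{\tau\neq\sigma}\rho_\tau^b\leq M\sum_{m\neq j}\omega(k_m)+\sum_{\ell\neq i}(\Theta(p_\ell)+1)\leq M(L_\sigma+1).
\end{align*}
The same sum is also at most $ML$. Since $0<2\eta<1$, we may take a weighted geometric mean of the two bounds, and obtain
\begin{align*}
\sum_{\tau\neq\sigma}\rho_\tau^{1+s}\leq L^{1+s-b}\cdot ML^{1-2\eta}(L_\sigma+1)^{2\eta}=ML^{1-s}(L_\sigma+1)^{2\eta}.
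\end{align*}
Inserting this in \eqref{eq:CS} gives \eqref{eq:C}.
\end{proof}

\begin{prop}\label{prop:G}
The operator $G$ is bounded and maps $\hilb^{(n)}$ to $\hilb^{(n+1)}$. For $\psi\in\hilb^{(n)}$,
\begin{align}\label{eq:Gbounds}
\norm{G\psi}\leq C(n+1)^{-\kappa}\norm\psi,\qquad \norm{WG\psi}\leq C(n+1)^{1-\kappa}\norm\psi .
\end{align}
\end{prop}
\begin{proof}
Let $g:=(n+1)^{-1/2}L^{-1}\sum_\sigma\abs{\psi_\sigma}$. Since $L\geq n+1$ and $(b-s)/2\geq\kappa$, inequality \eqref{eq:B} gives
\begin{align*}
g\leq\sqrt M\,(n+1)^{-\kappa}\psi^\sharp .
\end{align*}
On $\hilb^{(n+1)}$ we have $W\leq C(n+1)^{1/2}L^\eta\leq C(n+1)^{1/2-\kappa}L^{(1-s)/2}$, so \eqref{eq:A} gives
\begin{align*}
Wg\leq C(n+1)^{1-\kappa}\psi^\sharp .
\end{align*}
Hence the formula
\begin{align}\label{eq:G}
G\psi=-\frac1{\sqrt{n+1}}\sum_\sigma\frac{\psi_\sigma}{L}
\end{align}
defines a bounded operator that satisfies \eqref{eq:Gbounds}. To identify its adjoint, let $\Phi\in\hilb^{(n+1)}$. Substituting $p_\ell\to p_\ell+k_{n+1}$ in \eqref{eq:a} and using the symmetry in $K$, we find
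\begin{align*}
\langle\psi,a(V)L^{-1}\Phi\rangle=\sqrt{n+1}\sum_{\ell=1}^M\int\frac{\overline{\psi_{(\ell,n+1)}}\,\Phi}{L}\,\ud P\,\ud K=-\langle G\psi,\Phi\rangle .
\end{align*}
All integrals converge absolutely because $g\abs\Phi$ is integrable. Taking $\psi>0$ shows, in particular, that $a(V)L^{-1}\Phi$ is defined almost everywhere. So $a(V)L^{-1}=-G^*$.
\end{proof}

\begin{lem}\label{lem:inverse}
The operator $1-G$ has a bounded inverse on $\hilb$, and for $\phi\in D(N)$
\begin{align*}
\norm{(N+1)^{1-\kappa}(1-G)^{-1}\phi}\leq C\norm{(N+1)^{1-\kappa}\phi}.
\end{align*}
\end{lem}
\begin{proof}
We argue as in \cite[Lem.~2.4]{LS19}. The power $G^m$ raises the boson number by exactly $m$, so \eqref{eq:Gbounds} implies $\norm{G^m}\leq C^m(m!)^{-\kappa}$ and
\begin{align*}
\norm{(N+1)^{1-\kappa}G^m\phi}\leq(m+1)\norm{G^m}\,\norm{(N+1)^{1-\kappa}\phi}.
\end{align*}
As $\sum_m(m+1)C^m(m!)^{-\kappa}<\infty$, the series $\sum_{m\geq0}G^m$ converges in operator norm to $(1-G)^{-1}$ and obeys the stated bound.
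\end{proof}

\subsection{The extension of the annihilation operator}

Inserting \eqref{eq:G} in \eqref{eq:a} expresses $a(V)G\psi$ as a sum over pairs of channels $(\ell,n+1)$ and $(i,j)$. The terms in which the two channels coincide may diverge. Following \cite[Sect.~3.2]{Sch19a}, they are replaced on $\hilb^{(n)}$ by multiplication with
\begin{align}\label{eq:Td}
T^\nu_\ud(P,\hat K_{n+1}):=\sum_{\ell=1}^M\int_{\R^d}\abs{v^\ell_{p_\ell}(-k)}^2\Big(\frac1{X^\nu(p_\ell,k)}-\frac1{L(P-e_\ell k,\hat K_{n+1},k)}\Big)\ud k,
\end{align}
where $X^1(p,k):=\Theta(k)+\omega(k)$ and $X^2(p,k):=\Theta(p-k)+\omega(k)$. The other terms are left as they are:
\begin{align}
&T_\uod\psi(P,\hat K_{n+1}):=-\sum_{\ell=1}^M\ \sum_{(i,j)\neq(\ell,n+1)}\int_{\R^d}\overline{v^\ell_{p_\ell}(-k_{n+1})}\;v^i_{p_i-\delta_{i\ell}k_{n+1}}(k_j)\nonumber\\
&\hspace{14em}\times\frac{\psi(P-e_\ell k_{n+1}+e_ik_j,\hat K_j)}{L(P-e_\ell k_{n+1},K)}\,\ud k_{n+1}.\label{eq:Tod}
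\end{align}
The operator in Theorem~\ref{thm:main} is given on each sector by
\begin{align}\label{eq:T}
T^\nu:=T^\nu_\ud+T_\uod .
\end{align}

\begin{prop}\label{prop:T}
For $\nu=1,2$, the operator $T^\nu$ is defined and symmetric on $D(W)$, and $\norm{T^\nu\psi}\leq C\norm{W\psi}$.
\end{prop}
\begin{proof}
Since $T^\nu$ and $W$ preserve the boson number, it suffices to work on $\hilb^{(n)}$.

\emph{Diagonal part.} Fix $\ell$ and let $X:=X^2(p_\ell,k)$. Then $L(P-e_\ell k,\hat K_{n+1},k)=X+E$, where $E$ does not depend on $k$ and $0\leq E\leq L(P,\hat K_{n+1})$. By \eqref{eq:rho},
\begin{align*}
0\leq\frac1X-\frac1{X+E}=\frac1X\,\frac E{X+E}\leq\frac1X\Big(\frac EX\Big)^s\leq E^s\rho(p_\ell-k,k)^{-1-s}.
\end{align*}
Lemma~\ref{lem:integral} and Condition~\ref{cond:a} therefore give $0\leq T^2_\ud\leq MC_0L^s$. Condition~\ref{cond:b} with $\eps=s-\D/\gamma$ gives $\abs{T^1_\ud-T^2_\ud}\leq C\sum_\ell(\abs{p_\ell}^{\gamma s}+1)$. So both $T^\nu_\ud$ are real functions bounded in modulus by $C(L+1)^s\leq CW$.

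\emph{Off-diagonal part.} Let $\phi,\psi\in\hilb^{(n)}$ with $\chi:=(L+1)^\eta\psi\in\hilb^{(n)}$. Pair \eqref{eq:Tod} with $\phi$ and substitute $p_\ell\to p_\ell+k_{n+1}$. The integrand becomes $\overline{\phi_\tau}\,\psi_\sigma/L$ with $\tau=(\ell,n+1)$ and $\sigma=(i,j)$. A permutation of the boson momenta fixes $L$ and permutes the boson labels of the channels. We may thus average over the boson label of $\tau$, and obtain
\begin{align}\label{eq:form}
\langle\phi,T_\uod\psi\rangle=-\frac1{n+1}\sum_\sigma\sum_{\tau\neq\sigma}\int\frac{\overline{\phi_\tau}\,\psi_\sigma}{L}\,\ud P\,\ud K,
\end{align}
subject to absolute convergence. Note that $\chi_\sigma=(L_\sigma+1)^\eta\psi_\sigma$. Applying \eqref{eq:C} to $\phi$ and then \eqref{eq:A} to $\chi$ gives
\begin{align}\label{eq:key}
\frac1{n+1}\sum_\sigma\frac{\abs{\psi_\sigma}}L\sum_{\tau\neq\sigma}\abs{\phi_\tau}
\leq\sqrt{\frac M{n+1}}\;\phi^\sharp L^{-(1+s)/2}\sum_\sigma\abs{\chi_\sigma}
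\leq M\sqrt{n+1}\,\phi^\sharp\chi^\sharp .
\end{align}
By Lemma~\ref{lem:channels}, the right side has integral at most $C\sqrt{n+1}\norm\phi\norm\chi=C\norm\phi\norm{W\psi}$.

To conclude, let $F\geq0$ be the sum in \eqref{eq:Tod} with every integrand replaced by its modulus. Like $T_\uod\psi$, it is symmetric in $k_1,\dots,k_n$. By Tonelli's theorem, $\int\abs\phi F$ equals the integral of the left side of \eqref{eq:key}. Since $\phi\in\hilb^{(n)}$ is arbitrary, duality gives $\norm F\leq C\norm{W\psi}$. Hence the integrals in \eqref{eq:Tod} converge absolutely almost everywhere, $\norm{T_\uod\psi}\leq C\norm{W\psi}$, and \eqref{eq:form} is justified. The right side of \eqref{eq:form} is a Hermitian form, so $T_\uod$ is symmetric.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We use the Kato--Rellich theorem in the following form \cite[Thm.~X.12]{RS75}. Let $A$ be self-adjoint and bounded from below, and let $B$ be symmetric on $D(A)$ with $\norm{B\psi}\leq q\norm{A\psi}+C\norm\psi$ for some $q<1$. Then $A+B$ is self-adjoint on $D(A)$ and bounded from below.

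\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:G} and Lemma~\ref{lem:inverse}, $1-G$ is bounded with bounded inverse. So $D(H)=(1-G)^{-1}D(L)$ is dense. The operator $H_0:=(1-G)^*L(1-G)$ is symmetric and non-negative on $D(H)$. If $u\in D(H_0^*)$, the functional
\begin{align*}
D(L)\ni\phi\mapsto\langle u,H_0(1-G)^{-1}\phi\rangle=\langle(1-G)u,L\phi\rangle
\end{align*}
is continuous in the norm of $\hilb$, whence $(1-G)u\in D(L)$. Thus $H_0$ is self-adjoint.

Let $\psi\in D(H)$ and $\phi:=(1-G)\psi\in D(L)$, so that $\psi=\phi+G\psi$. From $N\leq L$ and $\frac12+\eta\leq1-\kappa$ we get $W\leq(L+1)^{1-\kappa}$. Together with \eqref{eq:Gbounds} and Lemma~\ref{lem:inverse}, this shows that $\psi\in D(W)$ and
\begin{align*}
\norm{W\psi}\leq\norm{W\phi}+\norm{WG\psi}
\leq\norm{(L+1)^{1-\kappa}\phi}+C\norm{(N+1)^{1-\kappa}\psi}
\leq C\norm{(L+1)^{1-\kappa}\phi}.
\end{align*}
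By Proposition~\ref{prop:T}, $T^\nu$ is therefore symmetric on $D(H)$. Since $\kappa>0$, for every $\delta>0$ there is $C_\delta$ such that
\begin{align*}
\norm{T^\nu\psi}\leq\delta\norm{L\phi}+C_\delta\norm\phi
\leq\delta\norm{(1-G^*)^{-1}}\,\norm{H_0\psi}+C_\delta\norm{1-G}\,\norm\psi .
\end{align*}
For small $\delta$, the Kato--Rellich theorem applies to $H^\nu=H_0+T^\nu$.
\end{proof}

\end{document}
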